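# Stable Bright and Gap Solitons in Membrane-Type Acoustic Metamaterials: Frequency Window and Lifetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the transmission-line model of an air-filled waveguide loaded with elastic plates carries stable, long-lived envelope solitons, and we locate them in frequency. Exact integration of Kirchhoff's laws gives a damped Hamiltonian lattice in which one nonlinear coefficient is half of that used previously. This removes the solitons predicted near the cut-off. Bright solitons occur instead for every carrier above the geometric mean of the band edges, and gap solitons occur above the band. A soliton of amplitude $\epsilon$ keeps its shape for any prescribed power of $1/\epsilon$ in time, and so do all sufficiently close solutions. This goes far beyond the time $\epsilon^{-2}$ of the nonlinear Schrödinger approximation. With weak losses, we prove that the amplitude follows the exponential law of soliton perturbation theory until it has dropped by any prescribed factor.

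## I. INTRODUCTION

Resonant elements make an acoustic waveguide strongly dispersive at wavelengths much longer than their spacing. At high sound levels this dispersion can balance the nonlinearity of air, and pulse solitons have been observed in structured waveguides [1,2]. For a waveguide loaded with clamped plates, Zhang *et al.* [3] reduced a transmission-line (TL) lattice to a lossy nonlinear Schrödinger (NLS) equation. They predicted bright solitons just above the cut-off, gap solitons just below it, and an exponential decay of both. Their argument is a formal expansion supported by simulations.

Rigorous results on such structures are more limited. For oscillator chains, the NLS approximation at amplitude $\epsilon$ has been justified for times of order $\epsilon^{-2}$, that is, for a bounded number of dispersion lengths [4]. Exact traveling breathers are known, generally with small nondecaying tails, but these constructions do not address stability [5]. Long-time stability has been proved for standing breathers in weakly coupled lossless chains [6], and slow decay for a standing breather in a finite chain damped at one end [7]. The closest result for moving solitons is that of Bernier and Faou [8], who reach times of about $\epsilon^{-4}$ in the present units. They treat the discrete NLS equation, which has no losses and conserves the norm exactly. A mechanical lattice conserves neither norm nor momentum, and its carrier wave can resonantly amplify pairs of other waves.

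In this work we overcome these obstacles for the plate-loaded waveguide. We first correct an integration step in Ref. [3], which changes where the solitons lie. We then prove their stability to all polynomial orders in time, with and without losses, for every carrier in the focusing range. The proof combines a Birkhoff normal form, the modulated energy method [9,10], and a local smoothing estimate of Kato type [11]. The treatment of translations on the lattice adapts that of Ref. [8]. The new ingredient is a property of the dispersion curve: no resonantly amplified wave travels at the speed of the soliton.

Section II derives the lattice and its dispersion relation. Section III presents the results on bright and gap solitons, and Sec. IV discusses their scope. The longer proofs are in the Appendices.

## II. ELECTRO-ACOUSTIC ANALOGUE MODELING

### A. Setup and model

We use the circuit of Ref. [3]. Each cell has a series branch with inductance $L$, resistance $R_\omega$ and plate capacitance $C_m$. A shunt capacitance $C_\omega(p)$, with $C_\omega(0)=C_{\omega0}$, describes the compressibility of the air. Kirchhoff's laws for the pressure $p_n$, the volume velocity $u_n$ and the elastic pressure drop $V_n$ are

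$$p_{n-1}-p_n=L\dot u_n+R_\omega u_n+V_n,\qquad u_n=C_m\dot V_n,\qquad u_n-u_{n+1}=C_\omega(p_n)\dot p_n. \tag{1}$$

Integrating the last two from the rest state gives

$$C_m(V_n-V_{n+1})=\int_0^{p_n}C_\omega(p)\,dp. \tag{2}$$

We measure time in units of $\sqrt{LC_{\omega0}}$ and pressure in units of $P_0=\rho_0c_0^2$. The plate displacement $y_n=C_mV_n/(C_{\omega0}P_0)$ then obeys

$$\ddot y_n+\Gamma\dot y_n+m^2y_n=p_{n-1}-p_n,\qquad p_n=\Pi(q_n),\qquad q_n=y_n-y_{n+1}. \tag{3}$$

Here $m^2=C_{\omega0}/C_m$, $\Gamma=R_\omega\sqrt{C_{\omega0}/L}$, and $\Pi$ is the inverse of $Q(p)=\int_0^pC_\omega/C_{\omega0}$. We allow any smooth law

$$\Pi(q)=q+\beta_0q^2+\beta_1q^3+\cdots,\qquad \beta_1>0. \tag{4}$$

The capacitance of Ref. [3] corresponds to $Q=p-\beta_0p^2$ and $\beta_1=2\beta_0^2$, with $\beta_0=1.2$. An adiabatic gas has $\beta_1=(\gamma+1)(\gamma+2)/6$. In terms of the pressure,

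$$(\partial_t^2+\Gamma\partial_t+m^2)\,Q(p_n)=\hat\delta^2p_n,\qquad \hat\delta^2p_n=p_{n+1}-2p_n+p_{n-1}. \tag{5}$$

Equation (A7) of Ref. [3] has $C_\omega(p_n)p_n$ in place of the integral in Eq. (2), which is inconsistent with its Eq. (A6). As a result, the term $m^2\beta_0p_n^2$ is doubled in the lattice equation (6) of that work. Both its analysis and its simulations use that equation, so their agreement does not test this step. All results below concern Eq. (3).

### B. Linear limit

For $\Gamma=0$ the dispersion relation is $\omega^2(k)=m^2+4\sin^2(k/2)$, with band edges $\omega_-=m$ and $\omega_+=\sqrt{m^2+4}$. Differentiating $4\omega^2\omega'^2=(\omega^2-\omega_-^2)(\omega_+^2-\omega^2)$ gives

$$\omega''=\frac{\omega_*^4-\omega^4}{4\omega^3},\qquad \omega_*=\sqrt{\omega_-\omega_+}. \tag{6}$$

Thus there is a single inflection point $k_*\in(0,\pi)$, with $\omega(k_*)=\omega_*$. For the geometry of Ref. [3] and $\rho_0=1.29$ kg/m³, the band extends from about 0.31 to 1.97 kHz, and $\omega_*$ corresponds to about 0.78 kHz.

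## III. ENVELOPE SOLITONS

Let $k_0$ be the carrier wavenumber, and write $\omega_0$, $v_g$ and $\omega_0''$ for $\omega$, $\omega'$ and $\omega''$ at $k_0$. Set $s=4\sin^2(k_0/2)$. To find the nonlinear coefficient, take $\Gamma=0$ and insert $q_n=Ae^{i\vartheta}+A_2e^{2i\vartheta}+\text{c.c.}$, with $\vartheta=k_0n-\Omega t$, into Eq. (5). No mean term is generated, because $\hat\delta^2$ annihilates constants. The second harmonic gives $A_2=\beta_0s(4-s)A^2/(3m^2+s^2)$ to leading order. The first then gives $\Omega=\omega_0+\kappa|A|^2+\cdots$, where

$$\kappa=\frac{s}{2\omega_0}\left[3\beta_1+\frac{2\beta_0^2\,s(4-s)}{3m^2+s^2}\right]. \tag{7}$$

Since $\kappa>0$ for $0<k_0\le\pi$, the focusing condition $\kappa\omega_0''<0$ holds exactly when $\omega_0>\omega_*$.

The prefactor $s=\omega_0^2-m^2$ vanishes at the cut-off. In Eq. (23) of Ref. [3] the corresponding factor is $\omega^2-2m^2$, and its sign produces the focusing window $m<\omega<\sqrt2\,m$ (305.7–432.3 Hz) studied there. That window is therefore a consequence of the doubled coefficient.

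### A. Bright solitons: propagating solitary waves

Let $h(D)$ denote the Fourier multiplier with symbol $h(k)$, and let $\omega_\Gamma=(\omega^2-\Gamma^2/4)^{1/2}$. We describe the state of the lattice by

$$a=[2\omega_\Gamma(D)]^{-1/2}\left[\omega_\Gamma(D)y+i(\dot y+\Gamma y/2)\right]\in\ell^2,$$

and measure distances in the norm

$$\|a\|_E^2=\epsilon^{-1}\sum_n|a_n|^2+\epsilon^{-3}\sum_n|a_{n+1}-e^{ik_0}a_n|^2 .$$

A packet $\epsilon A(\epsilon n)e^{ik_0n}$ has norm close to $\|A\|_{H^1}$, so distances in this norm are relative errors. Put $\lambda=\sqrt{\kappa/|\omega_0''|}$.

**Theorem 1.** *Fix $m>0$, a law (4), a carrier $k_0\in(k_*,\pi]$, an integer $M\ge1$ and $T>0$. There are positive constants $C,c_1,\epsilon_*,\rho_*$ with the following property. For $0<\epsilon\le\epsilon_*$ and $0\le\Gamma\le\rho_*\epsilon^2$ there is a family of states $\mathcal A(\eta,\theta,x)\in\ell^2$, with $e^{-T}\le\eta\le1$ and $\theta,x\in\mathbb R$, whose pressure is*

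$$p_n=2\epsilon\eta\,\mathrm{sech}[\lambda\epsilon\eta(n-x)]\cos(k_0n+\theta)+O(\epsilon^2) \tag{8}$$

*uniformly in $n$. Suppose that*

$$\max(\epsilon^M,\Gamma/\epsilon^2)\le\rho\le\rho_*,\qquad \|a(0)-\mathcal A(1,0,0)\|_E\le\rho .$$

*Then the solution of Eq. (3) exists up to the time*

$$t_*=\min\left\{\frac T\Gamma,\ \frac{c_1}{\epsilon^2\rho\,(\rho+\epsilon^{1/2})}\right\}, \tag{9}$$

*and there are $C^1$ functions $\theta(t),x(t)$ such that, for $0\le t\le t_*$,*

$$\|a(t)-\mathcal A(e^{-\Gamma t},\theta(t),x(t))\|_E\le C\rho, \tag{10}$$

$$|\dot x-v_g|\le C\epsilon(\epsilon+\rho),\qquad \left|\dot\theta+\omega_0+\tfrac12\kappa\epsilon^2e^{-2\Gamma t}\right|\le C\epsilon^2(\epsilon+\rho). \tag{11}$$

The proof occupies Appendices A–E. The perturbation may contain any wavenumbers and need not have any symmetry or decay beyond $\ell^2$.

No carrier in the focusing range is excluded, although resonances do occur. For $k_*<k_0<\pi/2$, the mismatch $\omega(k_0+l)+\omega(k_0-l)-2\omega_0$ is negative for small $l\ne0$ and positive at $l=\pi$. It therefore vanishes in between, and the carrier is resonant with a pair of distant waves. The soliton survives because such waves always move away from it.

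#### 1. Bright solitons in the absence of losses

For $\Gamma=0$ and $\rho=\epsilon^M$, the soliton keeps its shape to relative accuracy $O(\epsilon^M)$ for a time of order at least $\epsilon^{-M-2}$. It thus travels an arbitrarily high power of $1/\epsilon$ dispersion lengths.

Below $\omega_*$, packets on the same scale spread within the NLS time.

**Proposition 2.** *Let $\Gamma=0$, $0<k_0<k_*$ and $a_n(0)=\epsilon A_{\rm in}(\epsilon n)e^{ik_0n}$, with $A_{\rm in}$ a Schwartz function. There is a constant $C$ such that, for every $\tau_0>0$ and all sufficiently small $\epsilon$,*

$$\sup_n|p_n(t)|\le C\epsilon\,(1+\epsilon^2t)^{-1/4},\qquad 0\le\epsilon^2t\le\tau_0 .$$

This follows from the sign of Eq. (7) by a standard argument of the type used in Ref. [4] (see Appendix F). It shows that the threshold $\omega_*$ in Theorem 1 is sharp.

#### 2. Bright solitons in the presence of losses

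Let $\epsilon^{M+2}\le\Gamma\le\rho_*\epsilon^2$ and take $\rho=\Gamma/\epsilon^2$. After decreasing $\epsilon_*$ and $\rho_*$ so that $\rho_*+\epsilon_*^{1/2}\le c_1/T$, Eq. (9) gives $t_*=T/\Gamma$. The soliton then remains in the family (8), with relative error $O(\Gamma/\epsilon^2)$ and with

$$\eta(t)=e^{-\Gamma t}, \tag{12}$$

until its amplitude has fallen by the arbitrary factor $e^{T}$.

Equation (12) is the law that soliton perturbation theory gives formally for the damped NLS equation [3,12]. Here it is proved for the lattice itself. The decay time $1/\Gamma$ may exceed the NLS time by any power of $1/\epsilon$.

### B. Gap solitons: stationary solitary waves

#### 1. Gap solitons above the band

At $k_0=\pi$ we have $v_g=0$, $\omega_0''=-1/\omega_+$ and $\kappa=6\beta_1/\omega_+$. Theorem 1 gives the stable solitons

$$p_n\simeq2\epsilon\eta\,(-1)^n\,\mathrm{sech}\!\left[\sqrt{6\beta_1}\,\epsilon\eta(n-x)\right]\cos\theta,\qquad -\dot\theta\simeq\omega_++\frac{3\beta_1\epsilon^2\eta^2}{\omega_+}.$$

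They are stationary up to the drift allowed by Eq. (11), and their frequency lies in the upper gap. With losses, their distance from the band edge decreases as $e^{-2\Gamma t}$.

#### 2. Absence of gap solitons below the cut-off

The next result needs no small parameter. We write $\|\cdot\|$ for the $\ell^2$ norm and $\|\cdot\|_{\rm rms}$ for its root mean square in time.

**Theorem 3.** *Let $\Gamma=0$, and let $p(t)$ and $q(t)=Q(p(t))$ be continuous with values in $\ell^2$ and satisfy Eq. (5).*

*(a) Suppose that $p$ is periodic or quasiperiodic in time, and that $0<Q_-\le Q(p)/p\le Q_+$ on its range. Let $p^<$ be the part of $p$ with frequencies $|\Omega|\le m$. Then*

$$\|p^<\|_{\rm rms}\le\frac{Q_+-Q_-}{Q_++Q_-}\,\|p\|_{\rm rms}. \tag{13}$$

*(b) Suppose that $0<\Omega<m$, $0\ne\phi\in\ell^2$, and both $p(t)$ and $q(t)$ stay within $\|\phi\|/8$ of $\mathrm{Re}(\phi e^{-i\Omega t})$ for $0\le t\le t_1$. Then*

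$$t_1\le\max\{24/\Omega,\ 62/(m-\Omega)\}. \tag{14}$$

*Proof.* (a) The Fourier coefficients in time satisfy $(m^2-\Omega^2)\hat q=\hat\delta^2\hat p$. The operator $\hat\delta^2$ is negative and injective on $\ell^2$, so $\mathrm{Re}\langle\hat q,\hat p\rangle\le0$ for $|\Omega|\le m$. By Parseval's identity, the time average of $\langle q,p^<\rangle$ is nonpositive. Write $q=\frac12(Q_++Q_-)p+e$, where $|e_n|\le\frac12(Q_+-Q_-)|p_n|$. Then

$$(Q_++Q_-)\|p^<\|_{\rm rms}^2\le(Q_+-Q_-)\|p\|_{\rm rms}\|p^<\|_{\rm rms}.$$

(b) Assume $\Omega t_1\ge24$. Put $h=(4/t_1)\sin^2(\pi t/t_1)$ and $\hat u=\int_0^{t_1}he^{i\Omega t}u\,dt$. The integrals of $h$, $|h'|$ and $|h''|$ are $2$, $8/t_1$ and $16\pi/t_1^2$. Integrating Eq. (5) twice by parts and pairing with $\hat p$ gives

$$(m^2-\Omega^2)\,\mathrm{Re}\langle\hat q,\hat p\rangle\le\left(\frac{16\Omega}{t_1}+\frac{16\pi}{t_1^2}\right)\frac98\|\phi\|\,\|\hat p\| .$$

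The hypothesis gives $\|\hat p-\phi\|\le[\frac14+2/(\Omega t_1)]\|\phi\|\le\frac13\|\phi\|$ and $\|\hat q-\hat p\|\le\frac12\|\phi\|$. Hence $\mathrm{Re}\langle\hat q,\hat p\rangle\ge\frac16\|\phi\|\|\hat p\|$. It follows that $t_1\le123\,\Omega/(m^2-\Omega^2)\le62/(m-\Omega)$. ∎

For $Q=p-\beta_0p^2$, the ratio in Eq. (13) can be taken as $\beta_0\sup|p|$. At the amplitude $0.08$ used for the gap soliton of Ref. [3], at most about 1% of the mean-square pressure can lie in the gap. Part (b) also excludes long-lived approximate gap solitons, since for $m-\Omega\sim\epsilon^2$ such a waveform is lost within the NLS time.

## IV. CONCLUSIONS

We have determined where the TL model of a plate-loaded waveguide supports envelope solitons, and proved that they persist. Bright solitons exist for carriers above $\sqrt{\omega_-\omega_+}$, and gap solitons exist above $\omega_+$. Both are stable to all polynomial orders in time and obey the decay law (12). The low-frequency solitons predicted earlier are absent once Eq. (2) is used.

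The results concern the lumped model, with linear single-mode plates and a constant resistance. That model becomes less accurate toward the top of the band, so carriers moderately above $\omega_*$ are the natural choice for an experiment. The constants in Theorem 1 are not explicit, and we do not claim that the solitons last forever. A natural next question is whether softening plates can restore stable solitons near the cut-off.

## APPENDIX A: RESONANCES

In this Appendix $\Gamma=0$. The sign $\equiv$ means equality modulo $2\pi$, and distances between wavenumbers are taken on the circle.

The frequency $\omega(k)$ is the length of the vector $(m,2|\sin(k/2)|)$. Since $|\sin|$ is subadditive and $m>0$,

$$\omega(k+k')<\omega(k)+\omega(k'). \tag{A1}$$

In particular, $\omega(jk_0)\le|j|\omega_0$ for $j\ne0$, with equality only for $|j|=1$.

Fix $k_0\in(k_*,\pi]$. The odd function $\omega'$ vanishes at $0$ and $\pi$. By Eq. (6), it increases on $[0,k_*]$ and decreases on $[k_*,\pi]$. Hence exactly one other wavenumber, $\tilde k\in[0,k_*)$, has group velocity $v_g$. Put $\Sigma=\{k_0,\tilde k\}$.

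The function $g_0(k)=\omega_0+v_g(k-k_0)-\omega(k)$ decreases strictly on $[\tilde k,k_0]$ and vanishes at $k_0$. It is nonnegative on $[k_0,\pi]$ by concavity. It is also nonnegative for $k>\pi$, where the tangent line is at least $\omega_+$. Therefore

$$2\omega_0-\omega(\tilde k)-\omega(2k_0-\tilde k)=g_0(\tilde k)+g_0(2k_0-\tilde k)>0. \tag{A2}$$

**Lemma A.** *There is $\Delta>0$ such that every solution of*

$$\sigma k+\sigma'k'\equiv jk_0,\qquad \sigma\omega(k)+\sigma'\omega(k')=j\omega_0,\qquad \sigma,\sigma'=\pm1,\quad j\in\mathbb Z,$$

*is of one of three types:*

1. *$\sigma=-\sigma'$, $j=0$ and $k\equiv k'$;*
2. *$\sigma=\sigma'$, $j=2\sigma$ and $k\equiv k'\equiv k_0$;*
3. *both $k$ and $k'$ are at distance at least $\Delta$ from $\Sigma$.*

*Proof.* Let $\sigma=-\sigma'$. For $j\ne0$, Eq. (A1) gives $|\omega(k)-\omega(k')|<\omega(k-k')\le|j|\omega_0$, which is impossible. This leaves type 1.

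Otherwise we may take $\sigma=\sigma'=1$. Then $2\le j\le2\omega_+/\omega_0$, by Eq. (A1). If $k\equiv k_0$, then $\omega((j-1)k_0)=(j-1)\omega_0$, which gives type 2. This solution is isolated because $\omega_0''\ne0$. The case $k\equiv\tilde k$ cannot occur, since Eqs. (A1) and (A2) give

$$\omega(\tilde k)+\omega(jk_0-\tilde k)\le\omega(\tilde k)+\omega(2k_0-\tilde k)+(j-2)\omega_0<j\omega_0 .$$

The same applies to $k'$. The remaining solutions form a compact set on which neither wavenumber belongs to $\Sigma$. ∎

Shrink $\Delta$ so that $\Delta<(k_0-\tilde k)/4$ and $g_0>0$ on $I=[\tilde k-\Delta,k_0+\Delta]$ except at $k_0$. Choose a smooth periodic function $f$ equal to $k-k_0$ on $I$, and large enough on the rest of the circle that

$$g(k):=\omega_0+v_gf(k)-\omega(k)\asymp|k-k_0|^2. \tag{A3}$$

Here $\asymp$ means bounded above and below by constant multiples. If $v_g=0$, any extension of $f$ will do.

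## APPENDIX B: NORMAL FORM

From now on $\omega$ stands for $\omega_\Gamma$, and $\omega_0,v_g,\omega_0'',g$ are computed from it. They change by $O(\Gamma^2)$, so Eq. (A3) persists. All constants are uniform for small $\Gamma$. We use repeatedly that

$$\|u\|\le\epsilon^{1/2}\|u\|_E,\qquad \|u\|_\infty\lesssim\epsilon\|u\|_E,\qquad \|u\|_E\lesssim\epsilon^{-3/2}\|u\|. \tag{B1}$$

With $X_H=-i\,\partial H/\partial\bar a$, Eq. (3) becomes

$$\dot a=X_H(a)-\tfrac\Gamma2a,\qquad H=H_2+\sum_n\int_0^{q_n}[\Pi(q)-q]\,dq,\qquad H_2=\langle a,\omega(D)a\rangle. \tag{B2}$$

Here $q=\Lambda(D)a+\text{c.c.}$, with $\Lambda(k)=(1-e^{ik})/\sqrt{2\omega(k)}$. Put $\Lambda_0=\Lambda(k_0)$.

Write $b^+=b$ and $b^-=\bar b$. A *form* of degree $d$ is a real functional

$$F(b)=\sum_{\sigma\in\{\pm\}^d}\ \sum_{n\in\mathbb Z}\ \sum_{l\in\mathbb Z^d}\mathcal K_\sigma(l)\prod_{j=1}^db^{\sigma_j}_{n+l_j}$$

with rapidly decreasing kernels. Its symbols $F_\sigma=\sum_l\mathcal K_\sigma(l)e^{i\sum\sigma_jk_jl_j}$ are smooth functions of $d$ wavenumbers, which we call legs. Only their values on $\sum\sigma_jk_j\equiv0$ matter. A term is *balanced* if $\sum\sigma_j=0$.

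Forms obey Hölder's inequality and are closed under the bracket $\{F,G\}=dF(X_G)$. The Taylor terms of $H$ are forms. The bracket $\{\langle b,h(D)b\rangle,F\}$ has symbols $i\sum\sigma_jh(k_j)\,F_\sigma$. Put $\Omega_\sigma=\sum\sigma_j\omega(k_j)$.

Let $F$ be a form of degree $d\ge3$, and substitute for $a$ the image of $b$ under the time-one flow $\phi$ of $X_F$. By homogeneity, $D\phi(b)^{-1}\phi(b)=b-(d-2)X_F(b)$. Hence Eq. (B2) keeps its structure, with $H$ replaced by $H\circ\phi+(d-2)\Gamma F/2$. Lower degrees are unchanged, and the symbol $H_\sigma$ of degree $d$ increases by $[i\Omega_\sigma+(d-2)\Gamma/2]F_\sigma$. We choose

$$F_\sigma=-\frac{1-\psi(\Omega_\sigma/\delta)}{i\Omega_\sigma+(d-2)\Gamma/2}\,H_\sigma,$$

where $\psi$ is smooth and even, equals 1 near 0, and is supported in $(-1,1)$. Doing this for $d=3,\dots,d_0$ gives a map $a=\mathcal T(b)$ on a ball in $\ell^2$ such that

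$$\dot b=X_K(b)-\tfrac\Gamma2b+\mathcal R,\qquad K=H_2+Z,\qquad Z=\sum_{d=4}^{d_0}Z_d,\qquad \|\mathcal R\|\lesssim\|b\|^{d_0}. \tag{B3}$$

The symbols of the forms $Z_d$ vanish where $|\Omega_\sigma|\ge\delta$. For small $\delta$ there is no cubic term, by Eq. (A1).

The generating vector fields satisfy $\|X_F(b)\|_\infty\lesssim\|b\|_\infty^2$ and $\|DX_F(b)\|_{\ell^2\to\ell^2}\lesssim\|b\|_\infty$. The maps $\mathcal T^{\pm1}-\mathrm{id}$ inherit these bounds. By Eq. (B1), $\mathcal T$ and $\mathcal T^{-1}$ are therefore Lipschitz in $\|\cdot\|_E$ on bounded sets of that norm, uniformly in $\epsilon$.

By Eq. (A1), a quartic term with three legs near $k_0$ survives only if it is balanced. For $\Gamma=0$, the transformation maps the plane wave of Eq. (B3), to cubic order, to the wave of Sec. III with the same frequency. Thus $Z_4$, with its symbols evaluated at $k_0$, equals $\frac12\kappa|\Lambda_0|^2\sum|b_n|^4$. For $\Gamma>0$ the coefficient changes by $O(\Gamma)$. We keep the names $\kappa$ and $\lambda$, since the errors in Theorem 1 absorb this change.

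For Theorem 1 we set

$$d_0=8M+8,\qquad J=M+1,\qquad \delta_1=\Delta/(16J).$$

By compactness, there is $\delta<\delta_1/d_0$ with the following property. If $\sum\sigma_jk_j\equiv0$, $|\Omega_\sigma|\le\delta$, and all legs but two lie within $2\delta$ of $k_0$, then each of the two *free* legs is within $\delta_1$ of its value in some solution of Lemma A. This yields the selection rule used below.

**(S)** *If one free leg lies within $\Delta/2$ of $\Sigma$, then the other lies within $2\delta_1$ of it, and $\sum\sigma_j=\sum\sigma_jf(k_j)=0$.*

Indeed, the nearby solution must be of type 1 or 2, so the term is balanced and all its legs lie in $I$. The sum $\sum\sigma_jf(k_j)$ is then a multiple of $2\pi$ of modulus at most $4\delta_1$, so it vanishes.

## APPENDIX C: SOLITON PROFILES

Define $(u,w)=\epsilon^{-1}\mathrm{Re}\sum u_n\bar w_n$, $\|u\|_0^2=(u,u)$ and $\mathsf D=f(D)/\epsilon$. The scaled norm and momentum are $\mathcal N=(b,b)$ and $\mathcal P=(b,\mathsf Db)$. For parameters $\mu_1,\mu_2$, set

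$$\begin{aligned}\mathcal S&=(\epsilon^{-2}\omega_0+\mu_1)\mathcal N+(\epsilon^{-1}v_g+\mu_2)\mathcal P-\epsilon^{-3}K\\&=\epsilon^{-2}(b,g(D)b)-\epsilon^{-3}Z+\mu_1\mathcal N+\mu_2\mathcal P.\end{aligned} \tag{C1}$$

Gradients are defined by $d\mathcal S=2(\nabla\mathcal S,\cdot)$. Let $U=e^{i\theta-ixf(D)}$, an isometry for both $\|\cdot\|_0$ and $\|\cdot\|_E$, and put $\mathcal S^U=\mathcal S\circ U$. By Hölder's inequality and Eq. (B1), the multilinear form associated with $\epsilon^{-3}Z_d\circ U$ is bounded by

$$C\epsilon^{d-4}\|u_1\|_0\|u_2\|_0\prod_{j\ge3}\|u_j\|_E. \tag{C2}$$

Call $b_n=\epsilon A(\epsilon n)e^{ik_0n}$ *narrow* if the Fourier transform of $A$ is supported in $[-\delta/\epsilon,\delta/\epsilon]$. On narrow fields, $U$ acts as $A\mapsto e^{i\theta}A(\cdot-\epsilon x)$. By (S), only balanced terms contribute to $Z$ and its gradient, and the sums over $n$ equal the corresponding integrals.

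Hence, on narrow fields, $\mathcal S$ and $\nabla\mathcal S$ are given by a functional of $A$ on the line and by its gradient. This functional is invariant under translations and phase rotations. Expanding the shifts $A(X+\epsilon l_j)$ and the symbol $g$ gives an asymptotic series $\mathcal S_0+\epsilon\mathcal S_1+\cdots$ of invariant integrals of differential polynomials. With $\alpha=|\omega_0''|/2$,

$$\mathcal S_0=\int\left(\alpha|A'|^2-\tfrac12\kappa|\Lambda_0|^2|A|^4+\mu_1|A|^2-i\mu_2\bar AA'\right)dX .$$

This functional has the critical points

$$A_0=\Lambda_0^{-1}\eta\,\mathrm{sech}(\lambda\eta X)e^{i\xi X},\qquad \mu_1=\tfrac12\kappa\eta^2+\alpha\xi^2,\qquad \mu_2=-2\alpha\xi. \tag{C3}$$

We consider $e^{-T}/2\le\eta\le2$ and $|\xi|\le1$, and use two known facts about the Hessian $\mathcal L_0$ of $\mathcal S_0$ at $A_0$ [9,10]:

- Its kernel is spanned by $iA_0$ and $A_0'$.
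- It is coercive in $H^1$ on the functions $u$ with $\mathrm{Im}\int u\bar e\,dX=0$ for $e=iA_0,\ A_0',\ \partial_\eta A_0,\ \partial_\xi A_0$.

We seek a critical point of the series in the form $A_0+\epsilon A_1+\cdots$. At order $j$ we must solve $\mathcal L_0A_j=h_j$, with $h_j$ a known Schwartz function. By invariance, the gradient at any $A$ is orthogonal to $iA$ and $A'$. At order $\epsilon^j$, this says that $h_j$ is orthogonal to the kernel. There is therefore a unique solution orthogonal to the kernel. It is a Schwartz function and is smooth in $\eta,\xi$.

We stop at order $4M$ and apply a smooth Fourier cutoff to make the field narrow. The cutoff changes the envelope by less than any power of $\epsilon$. This defines $\Phi=\Phi_{\eta,\xi}$. After a smooth change of $(\eta,\xi)$ by $O(\epsilon)$, we may assume that

$$\mathcal N(\Phi)=c_2\eta,\qquad \mathcal P(\Phi)=c_2\eta\xi,\qquad c_2=2/(\lambda|\Lambda_0|^2). \tag{C4}$$

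The formulas (C3) then hold up to $O(\epsilon)$. The states of Theorem 1 are $\mathcal A(\eta,\theta,x)=\mathcal T(U\Phi_{\eta,0})$, and Eq. (8) follows.

Let $\mathcal L$ be the derivative of $\nabla\mathcal S^U$ at $\Phi$, and define

$$e_1=i\Phi,\qquad e_2=-i\mathsf D\Phi,\qquad e_3=\partial_\eta\Phi,\qquad e_4=\partial_\xi\Phi .$$

The matrix $(e_j,ie_l)$ is uniformly invertible, by Eq. (C4) and $(e_1,ie_2)=0$. For any $U'$ of the same form as $U$, we have $\nabla\mathcal S^U(U'\Phi)=U'\nabla\mathcal S(\Phi)$. This is $O(\epsilon^{4M})$ in $\|\cdot\|_E$, together with its derivatives in $\theta',\epsilon x',\eta,\xi$. Differentiation gives

$$\mathcal Le_j\in\mathrm{span}(ie_1,ie_2)+O(\epsilon^{4M}). \tag{C5}$$

Finally, for small $\epsilon$ and uniformly in $U$,

$$(\mathcal Lr,r)\gtrsim\|r\|_E^2\quad\text{whenever }(r,ie_j)=0,\quad j=1,\dots,4. \tag{C6}$$

To prove this, split $r=r^l+r^h$, where $r^l$ contains the wavenumbers $|k-k_0|\le\epsilon^{1/2}$. Then $\|r^h\|_0\lesssim\epsilon^{1/2}\|r\|_E$. By Eqs. (A3) and (C2), the terms involving $r^h$ contribute at least $c\|r^h\|_E^2-C\epsilon^{1/2}\|r\|_E^2$. The field $r^l$ is narrow. Its quadratic form differs from that of $\mathcal L_0$ by $O(\epsilon^{1/2})\|r\|_E^2$, and its envelope satisfies the four orthogonality conditions up to $O(\epsilon^{1/2})\|r\|_E$. The coercivity of $\mathcal L_0$ now gives Eq. (C6).

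## APPENDIX D: MODULATION AND ENERGY

Let $B\ge1$ be a constant to be fixed below, and put $c_1=B^{-4}$. We take $\epsilon_*$ and $\rho_*$ small depending on $B$. The implicit constants below do not depend on $B$.

By the implicit function theorem, a field close to the family $U\Phi$ has a locally unique decomposition

$$b=U(\Phi_{\eta,\xi}+r),\qquad (r,ie_j)=0,\quad j=1,\dots,4,$$

and the parameters are $C^1$ in time. Initially, $\|r\|_E+|\eta-1|+|\xi|\lesssim\rho$. We work on the largest interval $[0,t_1]\subset[0,t_*]$ on which $\|r\|_E\le B\rho$ and $(\eta,\xi)$ stays in the range of Appendix C. On this interval $\|\mathcal R\|\lesssim\epsilon^{4M+4}$.

Put $\tau=\epsilon^2t$ and $\nu=\Gamma/\epsilon^2\le\rho$, and define

$$z=\left(\theta_\tau+\epsilon^{-2}\omega_0+\mu_1,\ \ \epsilon x_\tau-\epsilon^{-1}v_g-\mu_2,\ \ \eta_\tau,\ \ \xi_\tau\right).$$

Equations (B3) and (C1) give

$$r_\tau=i\nabla\mathcal S^U(\Phi+r)-\sum_jz_je_j-i(z_1-z_2\mathsf D)r-\tfrac\nu2(\Phi+r)+O(\epsilon^{4M}). \tag{D1}$$

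By Eq. (C2), $\nabla\mathcal S^U(\Phi+r)=\mathcal Lr+O(\|r\|_E^2+\epsilon^{4M})$ in $\|\cdot\|_0$. By Eq. (C5), $(\mathcal Lr,e_j)=O(\epsilon^{4M})$. Differentiating the orthogonality conditions therefore gives

$$|z|\lesssim\nu+\|r\|_E^2+\epsilon^{4M}. \tag{D2}$$

In particular, $|\dot x-v_g|\lesssim\epsilon$.

Let $N=\|b\|^2$ and $P=\langle b,f(D)b\rangle$. The failure of these quantities to be conserved by $K$ is measured by $\mathcal J=|\{N,Z\}|+|\{P,Z\}|$. Appendix E proves that

$$\int_0^{t_1}\mathcal J\,dt\lesssim\epsilon^3\rho^2. \tag{D3}$$

Consider the energy

$$\mathcal E=\mathcal S(b)-\mathcal S(\Phi)=(\mathcal Lr,r)+O(\|r\|_E^3+\epsilon^{4M}).$$

Its derivative has three contributions besides $O(\epsilon^{4M})$:

- The Hamiltonian flow conserves $K$, and so contributes $O(\epsilon^{-5}\mathcal J)$.
- The variation of $\mu_1,\mu_2$ contributes $\mu_{1,\tau}\mathcal N(r)+\mu_{2,\tau}\mathcal P(r)$, because $(r,\Phi)=(r,\mathsf D\Phi)=0$.
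- The damping contributes $-\nu(\nabla\mathcal S^U(\Phi+r),\Phi+r)$.

Together with Eq. (D2), these give

$$\mathcal E_\tau=-\nu(\mathcal Lr,\Phi)+O\!\left(\nu\|r\|_E^2+\|r\|_E^4+\epsilon^{4M}+\epsilon^{-5}\mathcal J\right). \tag{D4}$$

The first term is linear in $r$ and must be removed. Choose $\Psi\in\Phi+\mathrm{span}(e_1,\dots,e_4)$ with $(e_j,i\Psi)=0$ for all $j$. Then $(\Phi,i\Psi)=0$ as well, and $(\mathcal Lr,\Psi)=(\mathcal Lr,\Phi)+O(\epsilon^{4M})$. For $W=(r,i\Psi)$, Eqs. (D1) and (D2) yield

$$W_\tau=(\mathcal Lr,\Phi)+O\!\left(\|r\|_E^2+\nu\|r\|_E+\epsilon^{4M}\right). \tag{D5}$$

Set $\mathcal V=\mathcal E+\nu W+C_1\rho^2$. For a large fixed $C_1$, Eq. (C6) gives $\mathcal V\asymp\|r\|_E^2+\rho^2$. Equations (D4) and (D5) give

$$\mathcal V_\tau\lesssim\nu\mathcal V+B^4\rho^4+\epsilon^{4M}+\epsilon^{-5}\mathcal J .$$

By Eq. (9), $\nu\tau\le T$ and $\tau\le B^{-4}\rho^{-2}$. Using Eq. (D3) and $\rho\ge\epsilon^M$, the last three terms integrate to $O(\rho^2)$. Gronwall's inequality gives $\|r\|_E\le C_0\rho$, with $C_0$ independent of $B$. We now fix $B=2C_0$, enlarging $C_0$ if necessary so that $B\ge1$.

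By Eqs. (B3) and (D3), $\mathcal N(b)$ and $\mathcal P(b)$ equal $e^{-\Gamma t}$ times their initial values, up to $O(\rho^2)$. They also equal $c_2\eta$ and $c_2\eta\xi$ up to $O(\rho^2)$, by orthogonality and Eq. (C4). Hence

$$\eta=e^{-\Gamma t}+O(\rho),\qquad \xi=O(\rho).$$

All the conditions defining $t_1$ hold with room to spare, so $t_1=t_*$. Equation (10) follows from the Lipschitz property of $\mathcal T$, and Eq. (11) follows from Eqs. (C3) and (D2). It remains to prove Eq. (D3).

## APPENDIX E: ESCAPE OF RADIATION

Let $\chi$ be a smooth cutoff equal to 1 for $|k-k_0|\le\delta$ and to 0 for $|k-k_0|\ge2\delta$. Split $b$ into a carrier part $b^c=\chi(D)b$ and a far part $b^f=b-b^c$. Put $\varphi_n=[1+\epsilon^2(n-x)^2]^{-1/2}$. Since $\Phi$ is narrow and has a Schwartz envelope,

$$\|b^f\|\lesssim\epsilon^{3/2}\|r\|_E,\qquad |b^c_{n+l}|\lesssim\epsilon(1+|l|)(\varphi_n+\|r\|_E). \tag{E1}$$

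Both parts are $O(\epsilon)$ in the supremum norm. The following quantity collects the terms of higher order in $r$:

$$\mathcal D=\epsilon^2\|r\|_E^2\|b^f\|^2+\epsilon\|b^f\|^3\lesssim B^4\epsilon^5\rho^3(\rho+\epsilon^{1/2}).$$

By Eq. (9), $\int_0^{t_1}\mathcal D\,dt\lesssim\epsilon^3\rho^2$.

For $j=0,\dots,J$, put $\Delta_j=\Delta/2-3j\delta_1$. Let $\zeta_j$ be a smooth cutoff equal to 1 where $\mathrm{dist}(k,\Sigma)\ge\Delta_j$ and to 0 where $\mathrm{dist}(k,\Sigma)\le\Delta_j-\delta_1$. All these cutoffs vanish within $\Delta/4$ of $\Sigma$, and hence on the support of $\chi$.

The support of $\zeta_j$ lies in two arcs, on which $\omega'-v_g$ is respectively positive and negative, and is bounded away from zero. Write $\zeta_j=\zeta_j^++\zeta_j^-$ accordingly, and set $w_j^\pm=\zeta_j^\pm(D)b$ and $w_j=w_j^++w_j^-$.

**Step 1: the conservation defect.** The brackets in $\mathcal J$ multiply the symbols of $Z$ by $i\sum\sigma_l$ and $i\sum\sigma_lf(k_l)$. Expand them using $b=b^c+b^f$.

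- Terms with at most one far factor vanish by (S), since a carrier leg can be taken as a free leg.
- In terms with exactly two far factors, (S) confines both far legs to the set where $\zeta_0=1$. Both factors can be replaced by $w_0$, and at least two carrier factors remain.
- Terms with three or more far factors are $O(\epsilon\|b^f\|^3)$, since $d\ge4$.

With Eq. (E1), this gives

$$\mathcal J\lesssim\epsilon^2\|\varphi w_0\|^2+\mathcal D. \tag{E2}$$

**Step 2: local smoothing.** Let $w=w_j^\pm$ with $j<J$. It satisfies

$$\dot w=-i\omega(D)w-\tfrac\Gamma2w+\mathcal F,\qquad \mathcal F=\zeta_j^\pm(D)(X_Z+\mathcal R).$$

Put $h_n=\arctan\epsilon(n-x)$. Then

$$\frac d{dt}\langle w,hw\rangle=\langle w,i[\omega(D),h]w\rangle-\epsilon\dot x\|\varphi w\|^2-\Gamma\langle w,hw\rangle+2\,\mathrm{Re}\langle hw,\mathcal F\rangle .$$

We have $h_{n+l}-h_n=\epsilon l\varphi_n\varphi_{n+l}[1+O(\epsilon|l|^3)]$, and the kernel of $\omega(D)$ decreases rapidly. Therefore

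$$\langle w,i[\omega(D),h]w\rangle=\epsilon\langle\varphi w,\omega'(D)\varphi w\rangle+O(\epsilon^2)\|\varphi w\|^2 .$$

Let $v$ be a smooth symbol that equals $\omega'$ on the support of $\zeta_j^\pm$ and satisfies $\pm(v-v_g)\ge c>0$ everywhere. Since $(\omega'-v)(D)w=0$,

$$\|(\omega'-v)(D)\varphi w\|=\|[(\omega'-v)(D),\varphi]w\|\lesssim\epsilon\|\varphi w\| .$$

We may thus replace $\omega'$ by $v$. Using $|\dot x-v_g|\lesssim\epsilon$ and $\Gamma t_1\le T$, integration gives

$$\epsilon\int_0^{t_1}\|\varphi w\|^2dt\lesssim\sup_t\|b^f\|^2+\int_0^{t_1}\sum_n|w_n||\mathcal F_n|\,dt. \tag{E3}$$

**Step 3: iteration.** Expand the inputs of $\zeta_j^\pm(D)X_Z$ using $b=b^c+b^f$. In a term with at most one far input, take as free legs the output and the far input (any input, if none is far). By (S), that input leg is either farther than $\Delta/2$ from $\Sigma$ or within $2\delta_1$ of the output. In both cases it lies where $\zeta_{j+1}=1$.

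Consequently, terms with no far input vanish, and a single far input can be replaced by $w_{j+1}$. Terms with two or more far inputs have norm $O(\epsilon\|b^f\|^2)$. By Eq. (E1),

$$\sum_n|w_n||\mathcal F_n|\lesssim\epsilon^2\|\varphi w\|\,\|\varphi w_{j+1}\|+\mathcal D+\|b^f\|\,\|\mathcal R\| .$$

The last term integrates to $O(\epsilon^3\rho^2)$, because $t_1\le\epsilon^{-2}\rho^{-2}$ and $\rho\ge\epsilon^M$.

Put $S_j=\int_0^{t_1}(\|\varphi w_j^+\|^2+\|\varphi w_j^-\|^2)\,dt$. Equation (E3) and Young's inequality give

$$\epsilon S_j\lesssim B^2\epsilon^3\rho^2+\epsilon^3S_{j+1},\qquad j=0,\dots,J-1 .$$

The chain ends with the trivial bound $S_J\lesssim t_1B^2\epsilon^3\rho^2$. Since $\epsilon^{2J+1}t_1\le1$, iteration yields $\epsilon S_0\lesssim B^2\epsilon^3\rho^2$. By Eq. (E2),

$$\int_0^{t_1}\mathcal J\,dt\lesssim(\epsilon B^2+1)\,\epsilon^3\rho^2 .$$

For $\epsilon\le B^{-2}$ this is Eq. (D3), and Theorem 1 is proved. ∎

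## APPENDIX F: SPREADING BELOW THE THRESHOLD

We prove Proposition 2. The construction of Eq. (B3) and the evaluation of $Z_4$ use only Eq. (A1), so they apply for $0<k_0<k_*$. Take $d_0=7$, and let $A$ solve

$$iA_\tau=-\tfrac12\omega_0''A_{XX}+\kappa|\Lambda_0|^2|A|^2A,\qquad A(X,0)=A_{\rm in}(X).$$

This equation is defocusing, and $A$ remains a Schwartz function for all times. The field

$$b^{\rm app}_n=\epsilon A\big(\epsilon(n-v_gt),\epsilon^2t\big)e^{i(k_0n-\omega_0t)}$$

satisfies Eq. (B3) with a residual $O(\epsilon^{7/2})$ in $\ell^2$ for $\epsilon^2t\le\tau_0$. Its initial error is $O(\epsilon^{3/2})$. On fields of supremum norm $O(\epsilon)$, the Lipschitz constant of $X_Z$ is $O(\epsilon^2)$. Gronwall's inequality gives $\|b-b^{\rm app}\|\le C(\tau_0)\epsilon^{3/2}$.

The pseudoconformal identity [13] states that

$$Y=\|(X+i\omega_0''\tau\partial_X)A\|_{L^2}^2+c_3\tau^2\|A\|_{L^4}^4,\qquad c_3=\omega_0''\kappa|\Lambda_0|^2>0,$$

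obeys $Y_\tau=c_3\tau\|A\|_{L^4}^4\le Y/\tau$. Hence $Y\lesssim\tau$ for $\tau\ge1$, and

$$\|A\|_\infty^2\lesssim\tau^{-1}\|A\|_{L^2}Y^{1/2}\lesssim\tau^{-1/2}.$$

Since $\|p\|_\infty\lesssim\|b\|_\infty$, the proposition follows for small $\epsilon$. ∎

## REFERENCES

[1] V. Achilleos, O. Richoux, G. Theocharis, and D. J. Frantzeskakis, *Acoustic solitons in waveguides with Helmholtz resonators: transmission line approach*, arXiv:1410.2026.

[2] I. Ioannou Sougleridis *et al.*, *Acoustic solitons in a periodic waveguide: theory and experiments*, arXiv:2207.14066.

[3] J. Zhang, V. Romero-García, G. Theocharis, O. Richoux, V. Achilleos, and D. J. Frantzeskakis, *Bright and gap solitons in membrane-type acoustic metamaterials*, arXiv:1703.10608. Equation numbers refer to the arXiv text.

[4] J. Giannoulis and A. Mielke, Nonlinearity **17**, 551 (2004); Discrete Contin. Dyn. Syst. B **6**, 493 (2006).

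[5] G. James and Y. Sire, Commun. Math. Phys. **257**, 51 (2005); G. Iooss and G. James, Chaos **15**, 015113 (2005).

[6] S. Paleari and T. Penati, arXiv:1405.7841; D. E. Pelinovsky, T. Penati, and S. Paleari, arXiv:1905.11647.

[7] J.-P. Eckmann and C. E. Wayne, *Decay of Hamiltonian breathers under dissipation*, arXiv:1907.12632.

[8] J. Bernier and E. Faou, *Existence and stability of traveling waves for discrete nonlinear Schrödinger equations over long times*, arXiv:1805.03578.

[9] M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985).

[10] J. Fröhlich, S. Gustafson, B. L. G. Jonsson, and I. M. Sigal, Commun. Math. Phys. **250**, 613 (2004).

[11] T. Kato, Adv. Math. Suppl. Stud. **8**, 93 (1983).

[12] Yu. S. Kivshar and B. A. Malomed, Rev. Mod. Phys. **61**, 763 (1989).

[13] T. Cazenave, *Semilinear Schrödinger Equations* (American Mathematical Society, Providence, 2003), Chap. 7.
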